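\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\CK}{\mathcal K}
\newcommand{\CF}{\mathcal F}
\newcommand{\CS}{\mathcal S}
\newcommand{\FS}{\mathfrak S}
\newcommand{\e}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sumh}{\sideset{}{^*}\sum_{h\,(k)}}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title{Fourier Coefficients of Positive Weight False Theta Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
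We prove the Ramanujan--Petersson bound for false theta functions with continuous kernel, of any depth and any even rank $s\geq4$. In weight $w$ their coefficients equal finitely many singular series terms plus $O(n^{\frac{w-1}{2}+\e})$. For kernels with jumps we come within a factor $n^{1/6}$ of this bound, and in mean square we prove it for all kernels and all ranks $s\geq4$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}
Bringmann and Nazaroglu \cite{BN} showed that \textit{false theta functions} such as
$$F_{j,N}(\tau)\coloneqq\sum_{m\equiv j\ (\mathrm{mod}\ 2N)}\sgn(m)\,q^{\frac{m^2}{4N}}$$
have modular completions, and the theory was carried to higher depth in \cite{BKMN}. Here $q\coloneqq e(\tau)$ and $e(x)\coloneqq e^{2\pi ix}$. One wants to know how much of the classical theory of Fourier coefficients survives for such functions. Rademacher's exact formula does survive. This was shown in \cite{BN} for a function of negative weight, and by Cesana \cite{Ce} for the singlet algebra characters $F_{j,N}/\eta$ of weight zero.

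In positive weight the classical theory looks different, because cusp forms cannot be detected at the cusps. A holomorphic modular form of integral weight $w$ on a congruence subgroup is an Eisenstein series plus a cusp form. By Deligne's theorem the cusp form contributes $O(n^{\frac{w-1}2+\e})$ to the $n$-th coefficient. The proof uses Hecke operators on a finite-dimensional space, and nothing of this kind is available for false theta functions. Bringmann, Jang, Kane, and Tse \cite{BJKT} suggested looking for structure theorems in this setting. For products of four unary theta and false theta functions they obtained the error term $O(n^{\frac{15}{16}+\e})$, where Deligne's exponent would be $\frac12$.

Our goal is to find the analogue of the Eisenstein part, in any rank and depth, and to prove Deligne's bound for what is left.

Let $s\geq4$, and let $L\subset\R^s$ be a lattice on which $Q(x)\coloneqq|x|^2$ takes integer values. Put $L'\coloneqq\{v:2v\cdot x\in\Z\text{ for all }x\in L\}$ and fix $\mu\in L'$. We also fix finitely many hyperplanes spanned by vectors of $L$. We call them \textit{walls}, and they cut $\R^s$ into \textit{chambers}. A \textit{kernel} is a function $\phi$ on $\R^s\setminus\{0\}$ with two properties. Inside each chamber it agrees with a smooth function on $\R^s\setminus\{0\}$ that is homogeneous of degree $0$. At a point of a wall it is the limit of its averages over small balls, as in the convention $\sgn(0)=0$. For $d\geq0$ we set
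\begin{equation}\label{theta}
\Theta(\tau)\coloneqq\sum_{x\in(L+\mu)\setminus\{0\}}|x|^d\phi(x)\,q^{Q(x)}\eqqcolon\sum_{\substack{n\in Q(\mu)+\Z\\ n>0}}a(n)q^n .
\end{equation}
This is a false theta function of \textit{rank} $s$ and \textit{weight} $w\coloneqq\frac s2+d$. The number of walls, and so the depth, is arbitrary. Linear combinations of the series \eqref{theta} include the products of false theta functions with ordinary theta series and with positive powers of $\eta$.

Let $R\coloneqq\lfloor\frac s2\rfloor-1$. We show in Lemma \ref{radial} that for $\gcd(h,k)=1$ there are numbers $A_r(h,k)$ with
\begin{equation}\label{asym}
\Theta\left(\frac hk+\frac{it}{2\pi}\right)=\sum_{r=0}^R\Gamma\left(\frac{s+d-r}2\right)A_r(h,k)\,t^{-\frac{s+d-r}2}+o\left(t^{-\frac{s+d-R}2}\right)\qquad(t\to0^+).
\end{equation}
Let $c_0$ be the length of a shortest non-zero vector of $L'$, and put $\chi(\lambda)\coloneqq(\frac{\sin(c_0\lambda)}{c_0\lambda})^4$. We define \textit{singular series}
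\begin{align*}
\FS_r(n)&\coloneqq\sum_{k\geq1}\ \sumh A_r(h,k)\,e\left(-\frac{nh}k\right)\qquad(0\leq r<R),\\
\FS_R(n)&\coloneqq\sum_{k\geq1}\left(1-\chi\left(\frac{\sqrt n}k\right)\right)\sumh A_R(h,k)\,e\left(-\frac{nh}k\right),
\end{align*}
where the star restricts $h$ to reduced residues. The sums over $k$ converge absolutely. The role of the Eisenstein part is played by
$$M(n)\coloneqq\sum_{r=0}^R\FS_r(n)\,n^{\frac{s+d-r}2-1}.$$

\begin{theorem}\label{main}
For $n\geq1$ and $\e>0$ we have
$$a(n)=M(n)+O\left(n^{\frac{w-1}2+\vartheta+\e}\right),\qquad
\vartheta\coloneqq\begin{cases}0&\text{if $s$ is even and $\phi$ is continuous},\\ \frac16&\text{if $s$ is even and $\phi$ is not continuous},\\ \frac14&\text{if $s$ is odd}.\end{cases}$$
In all three cases
\begin{equation}\label{meansq}
\sum_{1\leq n\leq X}|a(n)-M(n)|^2\ll X^{w+\e}.
\end{equation}
If $s$ is even, then moreover $\FS_R(n)\ll n^{\frac15+\e}$.
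\end{theorem}

\begin{remarks}
\begin{enumerate}
\item The value $\vartheta=0$ and the exponent in \eqref{meansq} cannot be lowered, since non-zero cusp forms occur among the series \eqref{theta}. We do not obtain $\vartheta=0$ in the second and third case.
\item The terms with $r\geq1$ are caused by the walls and vanish if $\phi$ is smooth. If $\phi(-x)=\sigma\phi(x)$, then $\FS_r=0$ unless $(-1)^r=\sigma$. If $\Theta$ is bounded along the vertical line over each rational number, then $M(n)=0$.
\end{enumerate}
\end{remarks}

We record some special cases. The characters of higher rank singlet algebras are treated in Corollary \ref{singlet}.

\begin{corollary}\label{cor}
Let $s\geq4$ be even.
\begin{enumerate}
\item The coefficients of $F_{j_1,N_1}\cdots F_{j_s,N_s}$ are $O(n^{\frac s4-\frac13+\e})$.
\item Let $H(\tau)\coloneqq\sum_{m\geq1}m(\frac{12}m)q^{m^2/24}$ be the weight $\frac32$ series in the strange identity of \cite{Za}. The coefficients of $H^s$ are $O(n^{\frac{3s}4-\frac12+\e})$, as for a cusp form of weight $\frac{3s}2$.
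\item Let $m\geq5$, $\alpha\in\N^4$, and $p_m(\ell)\coloneqq\frac12(m-2)\ell^2-\frac12(m-4)\ell$. Let $r(n)$ and $r^*(n)$ count the solutions of $\sum_j\alpha_jp_m(\ell_j)=n$ in $\N_0^4$ and in $\Z^4$. Then $r(n)=\frac1{16}r^*(n)+O(n^{\frac7{10}+\e})$.
\end{enumerate}
\end{corollary}

With $\frac{15}{16}$ in place of $\frac7{10}$, part (3) is \cite[Theorem 1.1 (2)]{BJKT}.

Estimating each Kloosterman sum separately, as in \cite{Ce}, only leads to $\vartheta=\frac14$. Our second result gives cancellation in the sum over the modulus. For $v\in L'$ let
$$G(h,k,v)\coloneqq\sum_{x\in(L+\mu)/kL}e\left(\frac{hQ(x)+2v\cdot x}k\right),\qquad K_k(n,v)\coloneqq k^{-\frac s2}\sumh G(h,k,v)\,e\left(-\frac{nh}k\right).$$
We write $\nu\coloneqq\frac s2-1$ and $\widehat f(t)\coloneqq\int_\R f(\lambda)e(-t\lambda)d\lambda$, and call the support of $\widehat f$ the \textit{spectrum} of $f$.

\begin{theorem}\label{kloost}
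Let $s$ be even, $\sigma\in\{\pm1\}$, and $n,T,\Lambda\geq1$. For $v\in L'$ with $0<|v|\leq T$ let $f_v\in L^2(\R)$ be continuous with spectrum in $[-2|v|,2|v|]$. Assume that
\begin{equation}\label{symm}
f_v(0)=0,\qquad f_{-v}=\sigma f_v,\qquad f_v(-\lambda)=\sigma(-1)^\nu f_v(\lambda),
\end{equation}
and put $\CK\coloneqq\sum_v\sum_{k\geq1}k^{-1}K_k(n,v)f_v(\sqrt n/k)$.
\begin{enumerate}
\item If $|f_v(\lambda)|\leq b(v)(1+|\lambda|)^{-1}$, then $\CK\ll(nT)^\e\sum_v|v|\,b(v)$.
\item If $T<\sqrt n$ and $|f_v(\lambda)|+|\lambda f_v'(\lambda)|\leq b(v)(1+|\lambda|/\Lambda)^{-2}$, then
$$\CK\ll(n\Lambda)^\e\,T\Lambda\,\Bigg(\sum_m\bigg(\sum_{Q(v)=m}b(v)\bigg)^2\Bigg)^{\frac12}.$$
\end{enumerate}
\end{theorem}

For general weights, sums of this shape involve Maass forms, for which the Ramanujan--Petersson conjecture is open (see \cite{ST,St}). The condition on the spectrum leaves only holomorphic forms, so that we can use the following known results. For $g=\sum a_g(m)q^m$ of weight $\kappa$ we write $c_g(m)\coloneqq\Gamma(\kappa-1)^{\frac12}(4\pi m)^{\frac{1-\kappa}2}a_g(m)$.

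\begin{lemma}\label{tools}
Fix $D\in\N$, and let $\kappa\geq2$ denote an integer.
\begin{enumerate}
\item {\normalfont(see \cite{De} and \cite[Section 4.6]{Mi})} On $S_\kappa(\Gamma_1(D))$ the eigenvalues of $T_m$, for $\gcd(m,D)=1$, have modulus at most $\sigma_0(m)m^{\frac{\kappa-1}2}$, where $\sigma_0$ counts divisors. Those of $U_p$, for $p\mid D$, have modulus at most $p^{\frac{\kappa-1}2}$.
\item {\normalfont(see \cite[Theorem 2]{DI} and \cite[Proposition 4.7]{Dr})} If $g$ runs through an orthonormal basis of $S_\kappa(\Gamma_1(D))$, then for $X,Y\geq1$
$$\sum_{2\leq\kappa\leq Y}\kappa\sum_g\bigg|\sum_{m\leq X}b_mc_g(m)\bigg|^2\ll X^\e\left(Y^2+X\right)\sum_m|b_m|^2 .$$
\end{enumerate}
\end{lemma}

Several of our ingredients have a history. Our form of the Circle Method is a variant of that of Duke, Friedlander, and Iwaniec \cite{DFI} and Heath-Brown \cite{HB}. It was linked to sums over the modulus for points on the three-sphere in \cite{BKS}. That Neumann series account for the holomorphic part of Kuznetsov's formula is classical (see \cite[Chapter 16]{IK}). Counting lattice points on spheres with spherical harmonics goes back to Pommerenke \cite{Po}, and for quaternion norms Deligne's bound makes this very efficient \cite{LPS}. We use it only for harmonics of small degree. Repeated use of Stokes' formula on the faces of a polytope follows \cite{DLR}. Secondary singular series caused by a boundary appear in Waring's problem in the work of Vaughan and Wooley \cite{VW}.

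In Section \ref{sec2} we introduce the integrals that replace the Mordell-type integrals of \cite{BN,Ce} and split off their non-oscillating part. Section \ref{sec3} contains our bounds for Kloosterman sums and the proof of Theorem \ref{kloost}. In Section \ref{sec4} we prove Theorem \ref{main}, and in Section \ref{sec5} we treat examples.

Throughout, $C$ is a constant depending only on $s$, which may change from line to line, and $A$ is arbitrarily large. Implied constants may depend on $L$, $\mu$, the walls, $d$, $A$, and $\e$. Since $a(n)$ and $M(n)$ depend on $d$ only through the factor $n^{d/2}$ (see Lemma \ref{radial}), it suffices to prove Theorem \ref{main} for $d=0$.

\section{Fourier Integrals over Rational Cones}\label{sec2}

\subsection{A formula for the Kronecker delta}
Fix a real, even $\omega\in C^\infty(\R)$, supported in $\frac12\leq|u|\leq2$, with $\omega(1/u)=-\omega(u)$ and $\int_0^\infty\omega(u)du=-1$. Let $\Omega(u)\coloneqq\sum_{b\geq1}b^{-1}\omega(u/b)$.

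\begin{lemma}\label{delta}
The function $\Omega$ is an even Schwartz function which vanishes for $|u|\leq\frac12$. Its integral is $1$ and its higher moments vanish. If $\rho\geq1$, $y>0$, and $t\coloneqq y^2-\rho^2\in\Z$, then
$$\frac1{2\rho}\sum_{k\geq1}\frac1k\sumh e\left(\frac{ht}k\right)\left(\Omega\left(\frac{\rho-y}k\right)+\Omega\left(\frac{\rho+y}k\right)\right)=\delta_{t=0}\left(1+O\left(\rho^{-A}\right)\right).$$
\end{lemma}

\begin{proof}
For $\operatorname{Re}(z)<0$ the Mellin transform of $\Omega$ is $\zeta(1-z)\int_0^\infty\omega(u)u^{z-1}du$. The integral vanishes at $z=0$. So the product is entire and decays rapidly in vertical strips, and $\Omega$ is a Schwartz function. The values at $z=1,3,5,\dots$ are $\frac12,0,0,\dots$, which gives the moments.

Inserting the definition of $\Omega$ and putting $c=kb$, we find that the left-hand side equals
$$\frac1{2\rho}\sum_{c\geq1,\ c\mid t}\left(\omega\left(\frac{\rho-y}c\right)+\omega\left(\frac{\rho+y}c\right)\right).$$
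For $t\neq0$ we have $|t|=|\rho-y|(\rho+y)$, so $c\mapsto|t|/c$ turns the first term into the negative of the second. For $t=0$ we get $-\frac1{2\rho}\sum_c\omega(\frac c{2\rho})=1+O(\rho^{-A})$ by Poisson summation.
\end{proof}

Fix a smooth function $W$ with support in $(\frac12,2)$ which equals $1$ near $1$. For $\lambda>0$ and $v\in L'$ put
\begin{align*}
\Phi_\lambda(x)&\coloneqq\lambda\,\phi(x)|x|^{1-s}W(|x|)\big(\Omega(\lambda(1-|x|))+\Omega(\lambda(1+|x|))\big),\\
I_v(\lambda)&\coloneqq\int_{\R^s}\Phi_\lambda(x)e(-2\lambda v\cdot x)\,dx .
\end{align*}
Let $S$ be the unit sphere and $\CF(\xi)\coloneqq\int_S\phi(x)e(-2\xi\cdot x)dx$. In polar coordinates,
\begin{equation}\label{polar}
I_v(\lambda)=\int_0^\infty W\left(\frac y\lambda\right)\big(\Omega(\lambda-y)+\Omega(\lambda+y)\big)\CF(yv)\,dy .
\end{equation}
The point of Lemma \ref{delta} is that this is close to the convolution
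$$I_v^*(\lambda)\coloneqq\int_\R\Omega(\lambda-y)\CF(yv)\,dy=\int_S\phi(x)\,\widehat\Omega(2v\cdot x)\,e(-2\lambda v\cdot x)\,dx,$$
whose spectrum lies in $[-2|v|,2|v|]$.

Later the kernel will vary with $n$, so we keep track of it. Let $\|\phi\|$ be the largest norm in $C^{C}(S)$ of the smooth functions that represent $\phi$ on the chambers. By \eqref{polar} we have $I_v(\lambda)=0$ for $\lambda\leq\frac16$ and, uniformly in $v$,
\begin{equation}\label{crude}
I_v^{(i)}(\lambda)\ll_i\|\phi\|\quad(i\geq0),\qquad I_v(\lambda)-I_v^*(\lambda)\ll\|\phi\|\lambda^{-A}\quad(\lambda\geq1).
\end{equation}

\subsection{Integrals over spherical polytopes}
Let $F$ be a face of a closed chamber, possibly the chamber itself, of dimension $m\geq1$. The letter $G$ now denotes a facet of $F$ of positive dimension, and $n_G$ its outer unit normal in the span of $F$. Let $v_F$ be the orthogonal projection of $v\in L'$ to this span, and put $\langle x\rangle\coloneqq1+|x|$. The walls are rational, so the vectors $v_F$ form a lattice and the numbers $v\cdot n_G$ form a discrete group. Hence each of $|v_F|$ and $|v\cdot n_G|$ is either $0$ or $\gg1$.

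Given $F$ and $v$, we say that a function of $\lambda$ has an \textit{expansion of size} $B$ if it equals
\begin{equation}\label{expansion}
\sum_{0\leq r<m/2}\alpha_r\lambda^{-r}+|\lambda|^{-\frac{m-1}2}\sum_\pm\gamma_\pm e(\pm2\lambda|v_F|)+|\lambda|^{-\frac m2}E(\lambda),\qquad\alpha_r,\gamma_\pm,E(\lambda)\ll B.
\end{equation}

\begin{lemma}\label{sphere}
Let $a$ be smooth on $S$. For real $|\lambda|\geq\frac1{12}$ the integral
$$\Sigma_F(a)\coloneqq\int_{F\cap S}a(x)e(-2\lambda v\cdot x)\,dx$$
has an expansion of size $\|a\|_{C^C}\langle v_F\rangle^C$. Its coefficients are linear in $a$. The $\gamma_\pm$ may depend on the sign of $\lambda$, but the $\alpha_r$ do not. If $v_F\neq0$, then $\alpha_0=0$.
\end{lemma}

\begin{proof}
This is clear if $v_F=0$ or $m=1$. Otherwise we use induction on $m$. The phase is stationary only at the two poles $\pm v_F/|v_F|$. Choose caps around them of radius $\delta\asymp\langle v_F\rangle^{-1}$, so small that a cap meets the hyperplane of a facet only if its pole lies on that hyperplane. Using rotation invariant cutoffs, we split $a$ into two parts supported in the caps and a part $b$ which vanishes within distance $\frac\delta2$ of the poles. Each derivative of a cutoff costs a factor $\langle v_F\rangle$.

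In a cap, $F\cap S$ is empty or a union of geodesics issuing from the pole. Let $\theta$ be the distance to the pole and $y\coloneqq\sqrt{1-\cos\theta}$. The cap contributes
$$e(\mp2\lambda|v_F|)\int_0^\infty B(y)\,y^{m-2}\,e\left(\pm2\lambda|v_F|y^2\right)dy,$$
where $B$ is smooth on $[0,\infty)$ with compact support. By stationary phase in one variable, the integral is a multiple of $B(0)|\lambda v_F|^{-\frac{m-1}2}$, up to an error that belongs to $E$. Note that $B(0)$ is proportional to the value of $a$ at the pole times the solid angle of $F$ there.

For the part $b$, let $Y\coloneqq\nabla(v\cdot x)/|\nabla(v\cdot x)|^2$, with the gradient taken on the sphere in the span of $F$. The divergence theorem gives
$$\Sigma_F(b)=\frac1{4\pi i\lambda}\bigg(\Sigma_F(\operatorname{div}(bY))-\sum_G\Sigma_G(b\,Y\cdot n_G)\bigg).$$
We apply this $m$ times. The last integral over $F\cap S$ then belongs to $E$. By induction, each integral over a facet is a polynomial in $\lambda^{-1}$, the same for both signs of $\lambda$, plus a term of order $|\lambda|^{-\frac{m-2}2}$. It comes with at least one factor $\lambda^{-1}$, so the latter term belongs to $E$ as well.
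\end{proof}

Summing over the chambers gives an expansion of $\CF(\lambda v)$ with $m=s$. For $0\leq r\leq R$ we denote its coefficients by $\alpha_r(v)$. They are uniquely determined by the behavior as $\lambda\to\infty$. We say that $\phi$ has \textit{parity} $\sigma$ if $\phi(-x)=\sigma\phi(x)$, and we note the following facts.
\begin{enumerate}
\item[(a)] We have $\alpha_0(0)=\int_S\phi$. The other $\alpha_r(0)$ and $\alpha_0(v)$ vanish.
\item[(b)] If $\phi$ is smooth, then $\alpha_r(v)=0$ for $v\neq0$. Indeed, we may use $\R^s$ as the only chamber.
\item[(c)] If $\phi$ has parity $\sigma$, then $\CF(-\xi)=\sigma\CF(\xi)$. Hence $\alpha_r(-v)=\sigma\alpha_r(v)$, and $\alpha_r(v)=0$ unless $(-1)^r=\sigma$.
\item[(d)] Let $v\neq0$. By our convention on the walls, the $\gamma_\pm$ depend on $\phi$ only through $\phi(v)$ and $\phi(-v)$. For parity $1$ they are thus those of the constant kernel $\phi(v)$, and for parity $-1$ those of $x\mapsto\phi(v)\frac{v\cdot x}{|v||x|}$. For these two kernels, $\CF(\lambda v)$ is a constant times $\phi(v)(\lambda|v|)^{-\nu}J_{l_0}(4\pi|v|\lambda)$, with $l_0=\nu$ and $l_0=\nu+1$ respectively.
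\end{enumerate}

\subsection{Splitting of the integrals}
We need bounds that can be summed over $v$. Define recursively
$$\beta_F(v)\coloneqq\langle v_F\rangle^{-m-1}+\langle v_F\rangle^{-1}\sum_G\beta_G(v),\qquad\beta(v)\coloneqq\sum_{F\text{ a chamber}}\beta_F(v).$$
For fixed $v_G$, the vector $v_F$ runs through an arithmetic progression on a line, and at most two points of this line have a given length. By induction, the sum of $\beta_F$ over the distinct $v_F$ with $|v_F|\leq T$ is $\ll\log^m(2+T)$. It follows that
\begin{equation}\label{betasum}
\sum_{|v|\leq T}\beta(v)\ll\log^s(2+T),\qquad\sum_{|v|=T}\beta(v)\ll\frac{\log^s(2+T)}{1+T}.
\end{equation}
We call a function $y$ on $L'\setminus\{0\}$ \textit{regular of size} $B$ if
\begin{equation}\label{regular}
y(v)=\sum_ip_i(v)\,y_i(v_{G_i})+O\left(B|v|^{-s-2}\right),\qquad y_i(v_{G_i})\ll B\beta_{G_i}(v).
\end{equation}
Here $(p_i,G_i)$ runs through a fixed finite list, $G_i$ is a facet of a chamber, and $p_i$ is smooth on $\R^s\setminus\{0\}$ and homogeneous of degree at most $-1$. This implies $y(v)\ll B\beta(v)$.

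The part of $I_v$ that does not enter the singular series is
\begin{equation}\label{fv}
f_v(\lambda)\coloneqq\lambda^\nu\bigg(I_v(\lambda)-\sum_{r<R}\alpha_r(v)\lambda^{-r}-\alpha_R(v)(1-\chi(\lambda))\lambda^{-R}\bigg)\qquad(\lambda>0).
\end{equation}

\begin{proposition}\label{split}
\begin{enumerate}
\item The functions $\alpha_r$ are regular of size $\|\phi\|$. For all $v\in L'$ we have $f_v(\lambda)\ll\|\phi\|\beta(v)\min(\lambda,\lambda^{-\frac12})$.
\item Let $s$ be even, let $\phi$ have parity $\sigma$, and let $v\neq0$. Then
$$f_v(\lambda)=\gamma(v)J_{l_0}(4\pi|v|\lambda)+g_v(\lambda),$$
where $\gamma(-v)=\sigma\gamma(v)$ and $\gamma(v)\ll\|\phi\||v|^{-A}$, and where $v\mapsto g_v(\lambda)$ is regular of size $\|\phi\|\min(\lambda,\lambda^{-1})$.
\item If in addition $\phi$ is continuous, then $g_v(\lambda)\ll\|\phi\|\,|v|^{-1}\beta(v)\min(\lambda,\lambda^{-1})$.
\end{enumerate}
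\end{proposition}

\begin{proof}
Let $\lambda\geq\frac16$. For a Schwartz function $\Psi$ and a smooth function $a$ supported in $\frac12<|x|<2$, consider
$$I_F(a,\Psi)\coloneqq\lambda\int_Fa(x)\,\Psi(\lambda(1\mp|x|))\,e(-2\lambda v\cdot x)\,dx.$$
It depends on $v$ only through $v_F$. We claim that it has an expansion of size $\|a\|_{C^C}\beta_F(v)$.

We first show this with $\langle v_F\rangle^C$ in place of $\beta_F(v)$. For the lower sign the integral is $O(\lambda^{-A})$. For the upper sign, apply Lemma \ref{sphere} on each sphere $|x|=u$. The resulting coefficients are smooth in $u$, and we expand them in Taylor series at $u=1$. Integration against $\lambda\Psi(\lambda(1-u))du$ turns $(u-1)^j$ into a multiple of $\lambda^{-j}$, and $e(\pm2\lambda u|v_F|)$ into $\widehat\Psi(\pm2|v_F|)e(\pm2\lambda|v_F|)$. This gives \eqref{expansion}, and proves the claim if $v_F=0$.

For $v_F\neq0$ we use induction on $m$ and the identity
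\begin{equation}\label{stokes}
\int_Fb\,e(-2\lambda v\cdot x)\,dx=\frac1{4\pi i\lambda|v_F|^2}\bigg(\int_F(v_F\cdot\nabla b)\,e(-2\lambda v\cdot x)\,dx-\sum_G(v\cdot n_G)\int_Gb\,e(-2\lambda v\cdot x)\,dx\bigg).
\end{equation}
We write $v_F\cdot\nabla$ in fixed coordinates and apply \eqref{stokes} $B$ times. A derivative of $\Psi(\lambda(1\mp|x|))$ costs one factor $\lambda$. So $I_F(a,\Psi)$ becomes a finite sum of terms
\begin{equation}\label{terms}
\lambda^{-j}p(v_F)\,I_F(a_1,\Psi_1)\quad(\deg p=-B),\qquad\lambda^{-1-j}p(v_F)\,I_G(a_1,\Psi_1)\quad(\deg p\leq-1),
\end{equation}
with $j\geq0$, smooth homogeneous $p$, and $a_1,\Psi_1$ independent of $v$ and $\lambda$. For $B$ large in terms of $s$, terms of the first kind have expansions of size $\|a\|_{C^C}|v_F|^{-m-2}$. By induction, terms of the second kind have expansions of size $\|a\|_{C^C}|v_F|^{-1}\beta_G(v)$, in which their oscillating parts belong to $E$. The claim follows.

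Now $I_v$ is a sum of integrals $I_F(a,\Omega)$ over the chambers. So it has an expansion with $m=s$ and size $\|\phi\|\beta(v)$. By \eqref{terms}, its $\alpha_r$ and $E(\lambda)$ are regular functions of $v$ of size $\|\phi\|$. Terms with $\deg p=-1$ arise only in the first application of \eqref{stokes}. If $\phi$ is continuous, they cancel, because each facet belongs to two chambers with opposite normals. In that case $\alpha_r$ and $E(\lambda)$ are $\ll\|\phi\||v|^{-1}\beta(v)$.

To identify the coefficients, fix $v$ and let $\lambda\to\infty$. By \eqref{crude} we may replace $I_v$ by $I_v^*$. The moment conditions on $\Omega$ show that the coefficient of $\lambda^{-r}$ is $\alpha_r(v)$ for $r\leq R$. The oscillating terms are those of $\CF(\lambda v)$, multiplied by $\widehat\Omega(2|v|)$. By (d), we can therefore take for $\gamma(v)$ a constant times $\phi(v)|v|^{-\nu}\widehat\Omega(2|v|)$. Here we use that $J_{l_0}(\xi)$ differs from its leading asymptotic term by $O(\xi^{-3/2})$.

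Since $\chi(\lambda)\ll\lambda^{-4}$, all assertions follow for $\lambda\geq\frac16$. For $\lambda\leq\frac16$ they follow from $I_v(\lambda)=0$, $1-\chi(\lambda)\ll\lambda^2$, and $J_{l_0}(\xi)\ll\xi$.
\end{proof}

\section{Proof of Theorem \ref{kloost}}\label{sec3}
From now on $\rho\coloneqq\sqrt n$, unless stated otherwise, and $N_L$ is the level of $L$.

\subsection{A single modulus}

\begin{lemma}\label{weil}
We have $G(h,k,v)\ll k^{s/2}$. There are numbers $\tau_n(k)\geq1$ with $\sum_{k\leq X}\tau_n(k)\ll n^\e X^{1+\e}$ such that
\begin{equation}\label{W}
K_k(n,v)\ll k^{\frac12}\tau_n(k).
\end{equation}
If $s$ is even and $y$ is regular of size $B$, then for $T\geq c_0$ and $Z\geq1$
\begin{equation}\label{PV}
\sum_{T\leq|v|<2T}e^{-Q(v)/Z^2}\,y(v)K_k(n,v)\ll B\left(1+\frac kT\right)\tau_n(k)\log^s(2+T).
\end{equation}
\end{lemma}

\begin{proof}
Let $L_1$ be $L$ or its intersection with a wall, and let $m$ be its rank. Let $P:L_1\to\Z$ be a quadratic polynomial with quadratic part $Q$, and let $l:L_1\to\Z$ be linear. Consider
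$$\Sigma\coloneqq\sumh\ \sum_{x\in L_1/kL_1}e\left(\frac{hP(x)+l(x)}k\right).$$
Squaring and differencing shows that the inner sum is $\ll k^{m/2}$.

Write $k=k_1k_2$, where $k_1$ is the product of the primes $p\,\|\,k$ that do not divide $2N_L$ or the discriminant of any of the lattices $L_1$. By the Chinese Remainder Theorem, $\Sigma$ is a product of sums of the same type modulo $k_2$ and modulo the primes $p\mid k_1$. The first is $\ll k_2^{m/2+1}$. Completing the square shows that each of the others has absolute value $p^{m/2}$ times that of a Sali\'e sum if $m$ is odd, and of a classical Kloosterman sum if $m$ is even. A Sali\'e sum is always at most $2\sqrt p$. By Weil's bound the same holds for a Kloosterman sum, unless $p$ divides both arguments. For $P(x)=Q(\mu+x)-n$ on $L$, one argument is $-n$ modulo $p$. This proves \eqref{W} with
$$\tau_n(k)\coloneqq\sigma_0(k)\log(3k)\,k_2^{1/2}\gcd(N_Ln,k_1)^{1/2}.$$
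Each $k_2$ is a squarefull number times a bounded factor. Hence $\sum_{k_2\leq X}k_2^{-1/2}\ll\log(2X)$, and the bound for the mean of $\tau_n$ follows.

The error term of \eqref{regular} is acceptable in \eqref{PV} by \eqref{W}. For the $i$-th main term let $u\in L'$ be a primitive normal vector of $G_i$. The $v$ with given $v_{G_i}$ form a line $v_0+\Z u$. Choose $x_0\in L$ with $2u\cdot x_0=1$, and write the elements of $L+\mu$ as $\mu+bx_0+x$ with $x\in L\cap u^\perp$. For fixed $b$, the sum over $h$ and $x$ is a sum $\Sigma$ of odd rank $s-1$. So for any interval $\mathcal I$ of integers
$$\sum_{j\in\mathcal I}K_k(n,v_0+ju)\ll\sigma_0(k)k_2^{1/2}\sum_{b\,(k)}\bigg|\sum_{j\in\mathcal I}e\left(\frac{j(2u\cdot\mu+b)}k\right)\bigg|\ll(|\mathcal I|+k)\,\tau_n(k).$$
The line meets the shell $T\leq|v|<2T$ in at most two intervals of length $O(T)$. On these, $p_i(v)e^{-Q(v)/Z^2}$ has supremum and total variation $O(T^{-1})$. We sum by parts, and then sum $\beta_{G_i}$ over the lines.
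\end{proof}

\subsection{Holomorphic cusp forms}
Let $s$ be even for the rest of this section. For an integer $\kappa\geq2$, let $S_\kappa(L)$ be the space of cusp forms $g=(g_\gamma)_{\gamma\in L'/L}$ of weight $\kappa$ for the Weil representation $\varrho_L$ of $\mathrm{SL}_2(\Z)$. We write $c_g(\gamma,m)\coloneqq c_{g_\gamma}(m)$. Sums over $g$ run through an orthonormal basis.

\begin{lemma}\label{del}
Uniformly in $\kappa\geq2$ we have $\sum_g|c_g(\gamma,m)|^2\ll m^\e$. Lemma \ref{tools} (2) holds for the spaces $S_\kappa(L)$ and the numbers $c_g(\gamma,m)$.
\end{lemma}

\begin{proof}
Put $D\coloneqq N_L^2$. Since $\varrho_L$ is trivial on $\Gamma(N_L)$, the map $g\mapsto N_L^{\kappa/2}g_\gamma(N_L\tau)$ sends $S_\kappa(L)$ to $S_\kappa(\Gamma_1(D))$. Its norm is bounded independently of $\kappa$, and it multiplies normalized coefficients by $N_L^{1/2}$. Both assertions are bounds for norms of linear functionals. So the second follows from Lemma \ref{tools} (2), and for the first it suffices to show that $c_f(m)\ll m^\e\|f\|$ on $S_\kappa(\Gamma_1(D))$, where $\|f\|$ is the Petersson norm.

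For $m=1$ this follows from $\|f\|^2\geq|a_f(1)|^2\int_1^\infty y^{\kappa-2}e^{-4\pi y}dy$. Since $a_f(m)=a_{T_mf}(1)$, it remains to show that $m^{\frac{1-\kappa}2}T_m$ has norm $O(m^\e)$. If $\gcd(m,D)=1$, this operator is normal and Lemma \ref{tools} (1) applies. For $p\mid D$, the operator $p^{\frac{1-\kappa}2}U_p$ has norm at most $\sqrt p$ and spectral radius at most $1$. It preserves the mutually orthogonal subspaces generated by the newforms, and their dimensions are at most $\sigma_0(D)$. By unitary triangularization, its $j$-th power has norm $\ll(1+j)^{\sigma_0(D)}$.
\end{proof}

For $l\geq1$ and $v\neq0$ put
$$\CS_l(v)\coloneqq\sum_{k\geq1}\frac{K_k(n,v)+(-1)^{l-\nu}K_k(n,-v)}{2k}\,J_l\left(\frac{4\pi|v|\rho}k\right).$$
This converges absolutely by \eqref{W}. For $k>0$, the entry of $\varrho_L\left(\begin{smallmatrix}a&*\\k&-h\end{smallmatrix}\right)^{-1}$ in row $\mu$ and column $v$ is
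$$i^{\frac s2}|L'/L|^{-\frac12}k^{-\frac s2}G(h,k,v)\,e\left(-\frac{aQ(v)}k\right)$$
(see \cite[Proposition 1.6]{Shi}). The Fourier expansion of the Poincar\'e series of weight $\kappa=l+1$ therefore gives Petersson's formula in the form
\begin{equation}\label{pet}
\sum_g\overline{c_g(v,Q(v))}\,c_g(\mu,n)=\delta(v)+2\pi i^{\frac s2-\kappa}|L'/L|^{-\frac12}\,\CS_l(v).
\end{equation}
Here $|\delta(v)|\leq1$, and $\delta(v)=0$ unless $Q(v)=n$. See \cite[Section 1.2]{Br} and \cite[Chapter 14]{IK} for this computation. For $\kappa=2$ one uses Hecke summation, which is justified by \eqref{W}.

We have $|J_l(\xi)|\leq(\frac{e\xi}{2l})^l$ for $\xi\geq0$. Together with \eqref{pet}, Lemma \ref{del}, and \eqref{W}, this yields
\begin{equation}\label{Sl}
\CS_l(v)\ll(n\langle v\rangle)^\e\quad(l\geq1),\qquad\CS_l(v)\ll n^\e2^{-l}\quad(l>40\pi|v|\rho).
\end{equation}

\subsection{The sum over the modulus}

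\begin{proof}[Proof of Theorem \ref{kloost}]
Let $l$ run through the positive integers with $(-1)^{l-\nu}=\sigma$, and write
$$N_l(u)\coloneqq2l\int_0^\infty u(\xi)J_l(\xi)\frac{d\xi}\xi .$$
By hypothesis, $u_v(\xi)\coloneqq f_v(\frac\xi{4\pi|v|})=\int_{-1}^1U(t)e^{i\xi t}dt$ for some $U\in L^2$. We insert the Jacobi--Anger expansion of $e^{i\xi t}$. By \eqref{symm} only Bessel functions of our parity occur, and $J_0$ does not occur because $u_v(0)=0$. Hence
$$u_v(\xi)=\sum_lN_l(u_v)J_l(\xi),$$
with bounded coefficients. Their value follows from Plancherel's theorem and the formula $\int_0^\infty J_l(\xi)e^{i\xi t}\frac{d\xi}\xi=l^{-1}e^{il\arcsin t}$ for $|t|\leq1$ (see \cite[Section 13.42]{Wa}). Pairing $v$ with $-v$, we obtain the absolutely convergent series
\begin{equation}\label{neumann}
\CK=\sum_v\sum_lN_l(u_v)\,\CS_l(v).
\end{equation}

Let $\mathcal B_1\coloneqq(0,1)$ and $\mathcal B_Y\coloneqq[\frac Y2,Y)$ for $Y=2,4,8,\dots$. If $|u|\leq1$ and $u$ is supported in $\mathcal B_Y$, then
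\begin{equation}\label{bessel}
\sum_l\frac{|N_l(u)|^2}l\ll1,\qquad N_l(u)\ll2^{-l}\quad(l>10Y).
\end{equation}
The second bound, and the first for $Y=1$, follow from our bound for $J_l$. For $Y\geq2$ the first is Bessel's inequality, since the functions $\sqrt{2l}J_l$ are orthonormal in $L^2(\R^+,\frac{d\xi}\xi)$ (see \cite[Section 13.41]{Wa}).

(1) On $\mathcal B_Y$ we have $u_v\ll b(v)\min(1,|v|/Y)$. By \eqref{Sl}, \eqref{bessel}, and the Cauchy--Schwarz inequality,
$$\sum_l|N_l(u_v)\CS_l(v)|\ll(nT)^\e\,b(v)\sum_Y\min\left(1,\frac{|v|}Y\right)\min(Y,|v|\rho)\ll(nT)^{2\e}|v|\,b(v).$$

(2) Let $B$ be the square root appearing in the statement. Suppose that $|y(v)|\leq b(v)$ and that $u$ is as in \eqref{bessel}. We have $\delta(v)=0$ because $T<\sqrt n$. So \eqref{pet} and both parts of Lemma \ref{del}, applied to each class of $v$ modulo $L$, give
\begin{equation}\label{bilinear}
\sum_lN_l(u)\sum_vy(v)\CS_l(v)\ll n^\e\sum_l|N_l(u)|\Bigg(\sum_g\bigg|\sum_vy(v)\overline{c_g(v,Q(v))}\bigg|^2\Bigg)^{\frac12}\ll n^{2\e}(Y+T)B.
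\end{equation}
To separate the variables, we write $u_v(\xi)=u_v(Y)-\int_{\mathcal B_Y}u_v'(z)\,\delta_{\xi<z}\,dz$ for $\xi\in\mathcal B_Y$. By hypothesis, $u_v(Y)$ and $zu_v'(z)$ are $\ll b(v)(1+\frac Y{T\Lambda})^{-2}$. For $Y=1$ we also use Bernstein's inequality $|u_v'|\leq\sup|u_v|\leq b(v)$. Applying \eqref{bilinear} to each step function gives
\[\CK\ll n^{2\e}B\sum_Y(Y+T)\left(1+\frac Y{T\Lambda}\right)^{-2}\ll(n\Lambda)^{3\e}\,T\Lambda B.\qedhere\]
\end{proof}

\section{Applying the Circle Method}\label{sec4}

\subsection{Principal part}
We first let $\rho=k\lambda$ be arbitrary, with $\lambda\geq\frac16$. Let $\vol(L)$ be the covolume of $L$. For $Z\geq k$ we have
\begin{equation}\label{poisson}
\sum_{x\in L+\mu}e\left(\frac{hQ(x)}k\right)\Phi_\lambda\left(\frac x\rho\right)=\frac{\lambda^s}{\vol(L)}\sum_{v\in L'}e^{-Q(v)/Z^2}G(h,k,v)I_v(\lambda)+O\left(\frac{\|\phi\|(k+\rho)^C}Z\right).
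\end{equation}
Indeed, by Poisson summation modulo $kL$, the main term on the right equals the left-hand side with $\Phi_\lambda(x/\rho)$ replaced by its convolution with a Gaussian of width $\asymp k/Z$. A point of $L+\mu$ has distance $\gg1$ from every wall that does not contain it. By our convention on the walls, the convolution thus changes the sum by no more than the error term. Put
$$A_r^Z(h,k)\coloneqq\frac{k^{r-s}}{2\vol(L)}\sum_{v\in L'}e^{-Q(v)/Z^2}G(h,k,v)\,\alpha_r(v).$$

\begin{lemma}\label{radial}
The limits $A_r(h,k)\coloneqq\lim_{Z\to\infty}A_r^Z(h,k)$ exist and satisfy \eqref{asym} for every $d\geq0$. There is $c=c(s)>0$ such that $A_r^Z-A_r\ll\|\phi\|k^CZ^{-c}$ for $Z\geq k$.
\end{lemma}

\begin{proof}
By Proposition \ref{split} (1) and \eqref{betasum}, for $\lambda\geq1$ the left-hand side of \eqref{poisson} equals $\rho^s$ times
\begin{equation}\label{compare}
2\sum_{r\leq R}A_r^Z(h,k)\rho^{-r}+O\left(\|\phi\|k^C\left(\lambda^{-\frac{s-1}2}\log^s(2Z)+\lambda^CZ^{-1}\right)\right).
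\end{equation}
That left-hand side does not depend on $Z$. We compare $Z$ with any $Z'\in[Z,2Z]$ at the points $\lambda=jZ^{3c}$, $1\leq j\leq R+1$, with $c$ small. Since $\frac{s-1}2-R\geq\frac12$, solving the resulting Vandermonde system gives $A_r^Z-A_r^{Z'}\ll\|\phi\|k^CZ^{-c}$. This proves the convergence and its rate.

Now fix $h$, $k$, and $\phi$, and let $Z$ be a large power of $\rho$. Removing $W$ and the second $\Omega$ from $\Phi_\lambda$ costs $O(\rho^{-A})$. So \eqref{compare} gives, for $\rho\geq1$,
$$\frac1k\sum_{x\neq0}\phi(x)\,e\left(\frac{hQ(x)}k\right)|x|^{1-s}\,\Omega\left(\frac{\rho-|x|}k\right)=2\sum_{r\leq R}A_r(h,k)\rho^{-r}+O\left(\rho^{-\frac{s-1}2+\e}\right).$$
Multiply by $U(\rho)\coloneqq\rho^{s+d-1}e^{-t\rho^2}$ and integrate over $\rho\geq1$. We have $U^{(i)}(\rho)\ll\rho^{s+d-1-i}$ uniformly in $t$. By the moment conditions, $\frac1k\int_1^\infty U(\rho)\Omega(\frac{\rho-y}k)d\rho=U(y)+O(y^{-A})$. The left-hand side therefore becomes $\Theta(\frac hk+\frac{it}{2\pi})+O(1)$, and we obtain \eqref{asym}.
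\end{proof}

From now on $d=0$, $\rho=\sqrt n$, and $n$ is large. By \eqref{W} and \eqref{betasum},
$$\sumh A_r^Z(h,k)\,e\left(-\frac{nh}k\right)\ll\|\phi\|\,k^{r-\frac{s-1}2}\tau_n(k)\log^s(2Z).$$
Taking for $Z$ a power of $k$, we get the same bound for $A_r$, with $k^\e$ in place of the logarithm. So all $\FS_r(n)$ converge absolutely. Moreover, if $Z=n^C$ with $C$ large, then replacing $A_r$ by $A_r^Z$ changes $M(n)$ and $\FS_R(n)$ by $O(\|\phi\|)$. For $k$ up to a suitable power of $n$ this follows from Lemma \ref{radial}, and for larger $k$ from the bounds just given.

We now detect the condition $Q(x)=n$ by Lemma \ref{delta} with $y=|x|$. This gives
$$a(n)=\frac1{2n}\sum_{k\leq6\rho}\ \sumh\ \sum_{x\in L+\mu}e\left(\frac{h(Q(x)-n)}k\right)\Phi_{\rho/k}\left(\frac x\rho\right)+O(\|\phi\|).$$
We insert \eqref{poisson} and subtract $M(n)$. By \eqref{fv}, the result is
\begin{equation}\label{key}
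a(n)-M(n)=\frac{n^{\nu/2}}{2\vol(L)}\,\mathcal E(n)+O(\|\phi\|),\qquad\mathcal E(n)\coloneqq\sum_{v\in L'}e^{-Q(v)/Z^2}\sum_{k\geq1}\frac{K_k(n,v)}kf_v\left(\frac\rho k\right).
\end{equation}
Note that $\frac\nu2=\frac{w-1}2$. Vectors with $|v|>Z^2$ contribute a negligible amount, and we omit them.

\subsection{Error part in arbitrary rank}
Proposition \ref{split} (1), \eqref{betasum}, and \eqref{W} give
$$\mathcal E(n)\ll n^\e\sum_kk^{-\frac12}\tau_n(k)\min\left(\frac\rho k,1\right)\ll n^{\frac14+3\e}.$$
So $\vartheta=\frac14$ is admissible in every rank. The same estimate shows that the terms with $k>\frac n2$ contribute $O(n^\e)$.

To prove \eqref{meansq}, let $X<n\leq2X$, and use the same $Z$ for all these $n$. We first note that $f_v'(\lambda)\ll X^\e\beta(v)$ for $\lambda\leq2\sqrt X$. For $\lambda\leq\frac16$ this is clear from \eqref{fv}. For larger $\lambda$ we use the inequality $|f'|\ll_iV\sup|f|+V^{1-i}\sup|f^{(i)}|$, valid on intervals of length $V^{-1}$, with $V=X^\e$ and $i$ large. Here $f_v^{(i)}\ll_iX^C$ by \eqref{crude}, while $\beta(v)\gg X^{-C}$.

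Fix $v$ and a range $K\leq k<2K$ with $K\leq X$. Let $n$ run through an interval of length $X_1\coloneqq\min(X,K\sqrt X)$. The corresponding part of $\mathcal E(n)$ has the form $\sum_{h,k}c_{h,k}(n)e(-nh/k)$, where
$$|c_{h,k}(n)|+X_1|c_{h,k}'(n)|\ll X^\e\beta(v)K^{-1}\min\big(1,\sqrt X/K\big).$$
Write $c_{h,k}$ as its initial value plus the integral of its derivative. Minkowski's inequality and the classical large sieve \cite[Theorem 7.11]{IK} then bound the sum of squares over the interval by
$$\ll X^{2\e}\beta(v)^2\left(X_1+K^2\right)\min\left(1,X/K^2\right)\ll X^{2\e}\beta(v)^2X_1.$$
We sum over the intervals and apply Minkowski's inequality to the sums over $K$ and $v$. This gives $\sum_{X<n\leq2X}|\mathcal E(n)|^2\ll X^{1+\e}$, and hence \eqref{meansq}.

\subsection{Error part in even rank}
Let $s$ be even. By linearity we may assume that $\phi$ has a parity $\sigma$. Put $V\coloneqq n^\e$, and write $X\lll Y$ for $X\ll V^CY$. The functions $g_v$ do not satisfy the spectral condition of Theorem \ref{kloost}. We show that they almost do, once the harmonics of small degree are removed from $\phi$.

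\subsubsection*{Harmonics of small degree}
Let $P_\ell$ be the harmonic polynomial of degree $\ell$ that occurs in the expansion of $\phi|_S$. Regarded as a kernel, it satisfies $\|P_\ell\|\ll(1+\ell)^C$.

For the constant kernel $P_0$, facts (a) and (b) show that $M(n)$ is the classical main term. By Siegel's theorem for lattice cosets (see \cite{Sh}), $a(n)-M(n)$ is then the coefficient of a cusp form. So it is $O(n^{\nu/2+\e})$.

For $P_\ell$ with $\ell\geq1$ we have $M(n)=0$. The theta series $g$ of $P_\ell$ lies in $S_\kappa(L)$ with $\kappa=\frac s2+\ell$, and its $m$-th coefficients are $\ll\ell^Cm^{\frac{\ell+s}2}$. The standard fundamental domain lies in $y\geq\frac12$. Hence
$$\|g\|^2\ll\ell^C\sum_mm^{\ell+s}\int_0^\infty(2y)^{s+3}y^{\kappa-2}e^{-4\pi my}dy\ll\ell^C\,\frac{\Gamma(\kappa-1)}{(4\pi)^{\kappa-1}}.$$
By Lemma \ref{del}, the $n$-th coefficients of $g$ are $\ll\ell^Cn^{\frac{\kappa-1}2+\e}$. Dividing by $n^{\ell/2}$ gives $a(n)\ll\ell^Cn^{\nu/2+\e}$.

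The harmonics with $\ell\leq V^4$ therefore contribute $\lll n^{\nu/2}$ to $a(n)-M(n)$. We subtract them from $\phi$. This preserves parity and continuity, and afterwards $\|\phi\|\lll1$. The new kernel is orthogonal on $S$ to all polynomials of degree at most $V^4$. So $f_0=0$, and Taylor expansion of the exponential gives
\begin{equation}\label{small}
\CF(\xi)\ll n^{-A}\qquad\left(|\xi|\leq2V^3\right).
\end{equation}
By \eqref{Sl}, the Bessel terms in Proposition \ref{split} (2) contribute $\lll1$ to $\mathcal E(n)$. It remains to treat the functions $g_v$.

\subsubsection*{Short vectors}
Let $0<|v|<V$. For $\lambda\leq V$, both $I_v(\lambda)$ and $I_v^*(\lambda)$ are $O(n^{-A})$ by \eqref{small} and the decay of $\Omega$. For $\lambda\geq V$ we use \eqref{crude}. Together these give
$$\lambda^\nu\left(I_v(\lambda)-I_v^*(\lambda)\right)\ll n^{-A}\min\left(\lambda,\lambda^{-1}\right).$$
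By \eqref{W}, and since $R=\nu$, we may thus replace $g_v$ by
$$g_v^*(\lambda)\coloneqq\lambda^\nu I_v^*(\lambda)-\sum_{r<\nu}\alpha_r(v)\lambda^{\nu-r}-\alpha_\nu(v)(1-\chi(\lambda))-\gamma(v)J_{l_0}(4\pi|v|\lambda)\qquad(\lambda\in\R).$$
Every term on the right has its spectrum in $[-2|v|,2|v|]$. The conditions \eqref{symm} hold by (c), and $g_v^*(\lambda)\lll(1+|\lambda|)^{-1}$. By Theorem \ref{kloost} (1), the short vectors contribute $\lll1$.

\subsubsection*{Long vectors}
Let $|v|\geq V$. Near $\lambda=0$, the function $g_v$ is given by the last three terms of $g_v^*$. So it extends to a smooth function on $\R$ that satisfies \eqref{symm}. By \eqref{crude} and the decay of $\gamma(v)$, we have $g_v^{(i)}(\lambda)\ll_in^C$ for $|\lambda|\leq2\rho$.

Fix an even smooth function $\psi$ with support in $[-2,2]$ and $\psi=1$ on $[-1,1]$. Let $1\leq\Lambda\leq\rho$. Starting from $g_v(\lambda)\psi(\lambda/\Lambda)$, we multiply the Fourier transform by $\psi(t/V)$, and then subtract the multiple of $\chi$ that makes the value at $0$ vanish. Call the result $\widetilde g_v$. It satisfies \eqref{symm} and has its spectrum in $[-2|v|,2|v|]$.

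The first step is a convolution, at scale $V^{-1}$, with a Schwartz function of integral $1$ whose higher moments vanish. By Taylor's formula, $\widetilde g_v(\lambda)-g_v(\lambda)\psi(\lambda/\Lambda)$ and its derivative are $O(n^{-A})$. This difference vanishes at $0$, so it is negligible by \eqref{W}. Furthermore, a bound $g_v(\lambda)\ll b(v)(1+|\lambda|)^{-1}$ implies
\begin{equation}\label{tilde}
|\widetilde g_v(\lambda)|+V^{-1}|\widetilde g_v'(\lambda)|\ll b(v)(1+|\lambda|)^{-1}(1+|\lambda|/\Lambda)^{-2}.
\end{equation}

\subsection{Combining the results}
Suppose first that $\phi$ is continuous. We choose $\Lambda=\rho$, so that $\psi(\lambda/\Lambda)=1$ at all points $\lambda=\rho/k$. By Proposition \ref{split} (3), we can take $b(v)=\|\phi\||v|^{-1}\beta(v)$ in \eqref{tilde}. By Theorem \ref{kloost} (1) and \eqref{betasum}, the long vectors contribute
$$\lll\sum_{|v|\leq Z^2}\beta(v)\lll1.$$
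Hence $\mathcal E(n)\lll1$. Since $\e$ is arbitrary, \eqref{key} gives $\vartheta=0$.

Now let $\phi$ be arbitrary, and consider a shell $T\leq|v|<2T$ with $T\geq V$. If $T\geq n^{1/3}$, we use \eqref{PV} for $k\leq n$ and \eqref{W} for $k>n$. The shell contributes
$$\lll1+\sum_{k\leq n}\frac{\tau_n(k)}k\min\left(\frac k\rho,\frac\rho k\right)\left(1+\frac kT\right)\lll1+\frac\rho T\ll n^{\frac16}.$$
If $T<n^{1/3}$, we choose $\Lambda\coloneqq n^{1/6}T^{-1/2}$. The two bounds in \eqref{betasum} give
\begin{equation}\label{l2}
\sum_{T^2\leq m<4T^2}\bigg(\sum_{Q(v)=m}\beta(v)\bigg)^2\lll T^{-1}.
\end{equation}
By \eqref{tilde} and Theorem \ref{kloost} (2), the functions $\widetilde g_v$ contribute $\lll T^{1/2}\Lambda=n^{1/6}$. The remaining part $g_v(\lambda)(1-\psi(\lambda/\Lambda))$ only involves $k\leq\rho/\Lambda$. By \eqref{PV} it contributes
$$\lll\sum_{k\leq\rho/\Lambda}\frac{\tau_n(k)}\rho\left(1+\frac kT\right)\lll1+\frac\rho{\Lambda^2T}\ll n^{\frac16}.$$
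There are $O(\log n)$ shells, so $\vartheta=\frac16$ is admissible.

It remains to bound $\FS_R(n)$, for the original kernel. By (c) we may assume that $\sigma=(-1)^\nu$. We have
$$\FS_R(n)=\frac1{2\vol(L)}\sum_{v\neq0}e^{-Q(v)/Z^2}\alpha_\nu(v)\sum_{k\geq1}\frac{K_k(n,v)}k\left(1-\chi\left(\frac\rho k\right)\right)+O(1).$$
On a shell $T\leq|v|<2T$ with $T\geq c_0$ we write
$$1-\chi(\lambda)=\big(\chi(\lambda/\Lambda)-\chi(\lambda)\big)+\big(1-\chi(\lambda/\Lambda)\big).$$
By \eqref{W} and \eqref{PV}, the second part contributes $\lll\min\big((\frac\rho\Lambda)^{1/2},1+\frac\rho{\Lambda T}\big)$. For $T\geq n^{3/10}$ we take $\Lambda=1$. Then the first part vanishes and the second is $\lll n^{1/5}$. Otherwise we take $\Lambda=n^{1/5}T^{-1/2}$. By Theorem \ref{kloost} (2) and \eqref{l2}, the first part contributes $\lll T^{1/2}\Lambda=n^{1/5}$. The second contributes $\lll\min(n^{3/20}T^{1/4},n^{3/10}T^{-1/2})\leq n^{1/5}$. This completes the proof of Theorem \ref{main}.\qed

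\section{Examples}\label{sec5}

\begin{proof}[Proof of Corollary \ref{cor}]
If $c$ is a periodic function with mean zero, then $\sum_{m\geq1}c(m)e^{-tm^2}$ and $\sum_{m\geq1}mc(m)e^{-tm^2}$ are bounded as $t\to0^+$ (see \cite[Section 3]{LZ}).

(1) Take $L=\bigoplus_i\sqrt{N_i}\,\Z$, $\mu=(\frac{j_i}{2\sqrt{N_i}})_i$, and $\phi(x)=\prod_i\sgn(x_i)$. At a rational point, each factor $F_{j_i,N_i}$ gives rise to an odd periodic function $c$. So $M(n)=0$, and Theorem \ref{main} applies with $\vartheta=\frac16$.

(2) The series $H^s$ is a linear combination of series \eqref{theta} with $L=\sqrt6\,\Z^s$, $d=s$, and the continuous kernel $\phi(x)=\prod_i|x_i|/|x|$. The functions $c(m)=(\frac{12}m)e(\frac{hm^2}{24k})$ have mean zero, because $\eta$ is a cusp form. So the main terms cancel, and Theorem \ref{main} applies with $\vartheta=0$.

(3) A positive definite form in at most three variables represents $n$ in $O(n^{\frac12+\e})$ ways. We may therefore discard the solutions with some $\ell_j=0$. Put $x_j\coloneqq\sqrt{\alpha_j}\,(2(m-2)\ell_j-m+4)$. The equation becomes $Q(x)=8(m-2)n+(m-4)^2\sum_j\alpha_j$, and $\ell_j\geq1$ means $x_j>0$. We apply Theorem \ref{main} to $\phi(x)=\frac1{16}\big(\prod_j(1+\sgn(x_j))-1\big)$. This kernel has mean zero, so $\FS_0=0$ by (a). The term with $r=R=1$ is $O(n^{\frac12+\frac15+\e})$, and the error is $O(n^{\frac23+\e})$.
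\end{proof}

We end with the higher rank analogues of the characters studied in \cite{Ce}. Consider an irreducible simply-laced root system of rank $s$, with $P$ positive roots, root lattice $\mathcal Q$, Weyl group $\mathcal W$, and Weyl vector $\delta$. Let $\mathcal P$ be Kostant's partition function, and let $p\geq2$ be an integer. By Kostant's multiplicity formula, the singlet character of \cite{FT,BM} equals $\mathcal N/\eta^s$, where
$$\mathcal N(\tau)\coloneqq\sum_{y\in\mathcal Q+\delta}\bigg(\sum_{u\in\mathcal W}\det(u)\,\mathcal P(uy-\delta)\bigg)q^{\frac p2\left|y-\frac\delta p\right|^2}.$$
The top degree part of $\mathcal N$ has weight $w=P-\frac s2$.

\begin{corollary}\label{singlet}
Let $s\geq4$ be even. There are $b\in\N$, finitely many rational numbers $n_i$, and series \eqref{theta} with main terms $M_i$, such that the $n$-th coefficient of $\mathcal N(b\tau)$ is
$$\sum_iM_i(n-n_i)+O\left(n^{\frac{w-1}2+\e}\right).$$
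Here $M_i$ is taken to be zero outside the progression on which it is defined.
\end{corollary}

\begin{proof}
Consider a sum $\sum f(x)q^{Q(x)}$ over the points of a rational lattice coset in a rational polyhedron, where $f$ is a polynomial. Delete the constant terms from the defining inequalities, and weight the boundary points of the resulting cone by solid angles. This changes the sum only on finitely many rational affine hyperplanes, and there by sums of the same kind. On such a hyperplane we have $Q(x_0+x')=Q(x_0)+Q(x')$, where $x_0$ is the point closest to the origin. Now use induction on the rank. After $\tau$ is replaced by a suitable $b\tau$, the sum equals the sum over the cone plus finitely many series $q^{n_i}\Theta_i$. Each $\Theta_i$ is a constant or a series of the form \eqref{theta}, of smaller rank and of degree at most $\deg f$.

The function $\mathcal P$ is a piecewise quasi-polynomial of degree $d\coloneqq P-s$ on a rational fan. Its top degree part is the multivariate spline of the positive roots. This spline is continuous, because the positive roots still span $\R^s$ after any one of them is removed (see \cite{DP} for these facts). Hence $\mathcal N(b\tau)$ is a series \eqref{theta} of weight $w$ with continuous kernel, plus shifted series of smaller rank or smaller degree.

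We apply Theorem \ref{main} with $\vartheta=0$ to the first series. For the others of rank at least $4$ we use $\vartheta=\frac14$. Their weight is at most $w-\frac12$, so the error is acceptable. Those of rank at most $3$ have coefficients $O(n^{\frac{d+1}2+\e})$, and $d+1\leq w-1$.
\end{proof}

\section{Further Questions}
We close with three problems that our method leaves open.
\begin{enumerate}
\item Is $\vartheta=0$ admissible in even rank when the kernel has jumps? By \eqref{meansq} it is admissible for almost all $n$. In the proof, the loss comes from the vectors with $|v|\asymp T$, which contribute $T^{1/2}$ even for $\Lambda=1$.
\item Is $\FS_R(n)\ll n^\e$ in even rank? This is a form of the Linnik--Selberg conjecture (see \cite{ST}). It would allow us to drop the last term of $M(n)$.
\item Does Theorem \ref{main} extend to products of $\Theta$ with weakly holomorphic modular forms? One would expect a series of the type found in \cite{Ce} to be added to $M(n)$.
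\end{enumerate}

\end{document}
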